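\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,paralist,a4}
\usepackage[T1]{fontenc}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Pe}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\RG}{R\Gamma}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{\bf On tame coverings of singular schemes}
\author{Claude}
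\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}
{\em Abstract:} Tameness of an \'etale covering of a regular scheme can be tested either on curves or on the function field. We prove that the two tests still agree for schemes with rational, $F$-rational, $+$-rational or quotient singularities. They can disagree for normal threefolds with hypersurface singularities. On an arbitrary variety over a perfect field, tameness is decided at finitely many points which are determined by the dualizing complex and its Cartier operator.
\end{quote}

\section{Introduction}

Let $S$ be an integral, separated, pure-dimensional and excellent scheme, for instance $\Spec(\Z)$. We write $\Sch(S)$ for the category of separated $S$-schemes of finite type, and use the dimension function $\dim_S$ of \cite[\S3]{KS}. A regular curve in $\Sch(S)$ has exactly one regular compactification, and a finite \'etale covering of the curve is tame if it is tamely ramified at the added points. For an \'etale covering $Y\to X$ of normal connected schemes, Kerz and Schmidt \cite{KS} study the following generalizations:

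\medskip
\begin{compactdesc}
\item[curve-tameness:] the pull-back to each regular curve mapping to $X$ is tame.
\item[divisor-tameness:] $k(Y)|k(X)$ is tame at the boundary divisors of all normal compactifications of $X$.
\item[chain-tameness:] for some normal compactification, $k(Y)|k(X)$ is tame at the discrete valuations of maximal rank which dominate a Parshin chain on it.
\item[valuation-tameness:] $k(Y)|k(X)$ is tame at all $S$-valuations.
\end{compactdesc}

\medskip\noindent
For regular $X$ they prove that the first three notions agree, and that they agree with the fourth if enough regular proper models exist. The assumption on models was removed by Schmidt \cite{Sc} over a field, and by H\"ubner and Temkin \cite{HT} when $S$ is of finite type over an excellent Dedekind scheme.

These comparisons need the regularity of $X$ in order to pass from the function field to curves. Indeed, a regular point $x$ is the centre of a valuation of $k(X)$ with residue field $k(x)$, whereas a singular point need not be. Our aim is to weaken the regularity assumption.

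An excellent normal local ring $A$ is {\em rational} if there is a projective birational morphism $\pi:Z\to\Spec(A)$ with $Z$ regular and $R\pi_*\O=\O$. An excellent local domain $(A,\m)$ of dimension $d$ and positive residue characteristic is {\em $+$-rational} if it is Cohen--Macaulay and $H^d_\m(A)\to H^d_\m(A^+)$ is injective, where $A^+$ is the absolute integral closure. We call a point $x$ of a normal scheme $X$ {\em mild} if one of the following holds:

\smallskip
\begin{compactitem}
\item[(a)] $\O_{X,x}$ is rational.
\item[(b)] $\hat\O_{X,x}\cong B^H$ for a complete $+$-rational ring $B$ and a finite group $H$ of automorphisms of~$B$.
\end{compactitem}

\begin{theorem}[see Theorem~\ref{main}]\label{intro1}
Let $X\in\Sch(S)$ be normal, and assume that the generic point of every curve on $X$ is mild. Then every valuation-tame covering of $X$ is curve-tame.

If $S$ is the spectrum of a field, or of finite type over an excellent Dedekind scheme, then curve-, divisor-, chain- and valuation-tameness are equivalent for coverings of $X$.
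\end{theorem}

Condition (b) holds for $F$-rational rings \cite{HH2} and for splinters of positive residue characteristic \cite{Bh2,DT}. The order of $H$ is arbitrary, so wild quotient singularities are included. In residue characteristic zero, and in dimension at most two, (a) is equivalent to pseudo-rationality in the sense of \cite{LT}, see \cite{Mu,Lip}. Thus the theorem applies to all pseudo-rational $X$ with $\dim_SX\le3$. We have not decided whether pseudo-rationality suffices in every dimension.

Normality does not suffice. The appendix contains normal threefolds with hypersurface singularities, in every positive characteristic and also flat over $\Z$, which have a valuation-tame covering that is not curve-tame.

\smallskip
For varieties with arbitrary singularities we can say where the missing conditions lie. Let $X$ be a variety over a perfect field of characteristic $p$. The cohomology sheaves of its dualizing complex carry a Cartier operator $C$, the trace of Frobenius. We call $x\in X$ an {\em $F$-centre} if the stalk at $x$ of one of these sheaves has $C$-stable submodules $\Omega'\subset\Omega''$ such that $\Omega''/\Omega'$ has finite length and $C$ is not nilpotent on it. Cartier modules have finite length up to nilpotence by Blickle and B\"ockle \cite{BB}, so there are only finitely many $F$-centres. The generic points of $X$ are $F$-centres, and an $F$-rational variety has no others.

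A covering $Y\to X$ is called {\em tame at $x$} if every $S$-valuation of $k(x)$ is tamely ramified in the fibre over $x$.

\begin{theorem}[see Theorem~\ref{centres}]
An \'etale covering of an arbitrary variety over a perfect field of characteristic $p$ is curve-tame if and only if it is tame at the $F$-centres.
\end{theorem}

Both results come from a fixed point theorem for wild automorphisms (Theorem~\ref{fix}). It produces the valuations which regularity no longer provides, starting from a cohomologically trivial projective scheme over $k(x)$. Such schemes are constructed in Section~\ref{sec-acyclic}. We use a compactness argument on Riemann--Zariski spaces in the manner of \cite{HT}, and Euler characteristic arguments which go back to Crew \cite{Cr} and to Esnault, Levine and Wittenberg \cite{ELW}.

\section{The Key Lemma}

A local ring is called {\em algebraic} if it is essentially of finite type over a field or an excellent discrete valuation ring. An {\em alteration} is a projective, surjective, generically finite morphism $Z\to T$ of integral schemes. It is {\em Galois} with group $\Gamma$ if the finite group $\Gamma$ acts on $Z$ over $T$ and $k(Z)^\Gamma|k(T)$ is purely inseparable. We use de Jong's theorems in the following form, see \cite[5.13, 5.15]{dJ2} for (i) and \cite[6.5]{dJ1} for (ii).

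\begin{proposition}\label{dJ}
\begin{compactitem}
\item[\rm (i)] Let $T$ be integral and quasi-projective over an algebraic local ring, $H$ a finite group of automorphisms of\/ $T$ over that ring, and $T_1\subsetneq T$ closed. There are a surjection of finite groups $\Gamma\to H$, a regular $\Gamma$-scheme $Z$, and an equivariant Galois alteration $Z\to T$ with group $\ker(\Gamma\to H)$, such that the preimage of\/ $T_1$ lies in a strict normal crossing divisor. In particular, every alteration of\/ $T$ is dominated by a regular Galois alteration.
\item[\rm (ii)] Let $T$ be integral, projective and flat over a complete discrete valuation ring $V$, and let $T_1\subsetneq T$ be a closed subset containing the special fibre. There is an alteration $Z\to T$ such that $Z$ and the reduced preimage $D$ of\/ $T_1$ form a strict semistable pair over a finite extension of\/ $V$.
\end{compactitem}
\end{proposition}

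In a strict semistable pair $(Z,D)$, the scheme $Z$ and all intersections of horizontal components of $D$ are strictly semistable.

Fix a prime $p$, and write $\varphi$ for Frobenius maps. For a scheme $T$ and a closed subset $F$ of $T_0=T\otimes\F_p$ we put
\[
\RG_F(T)=R\varprojlim_n\RG_F(T_{0,\text{\'et}},\Z/p^n).
\]
Its cohomology is denoted by $H^i_F(T)$, or by $H^i(T)$ if $F=T_0$. The following facts are standard.

Let $T$ be projective over a strictly henselian noetherian ring of residue characteristic $p$. Then $H^i(T)=\varprojlim H^i(T_0,\Z/p^n)$ is a finite $\Z_p$-module. It agrees with the cohomology of the geometric closed fibre and vanishes above the dimension of that fibre. For a finite group $\Gamma$ acting on $T$ over the base we have $H^i(T/\Gamma)_\Q=H^i(T)^\Gamma_\Q$. If the base is an algebraically closed field, Artin--Schreier--Witt theory gives
\begin{equation}\label{ASW}
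H^i(T,\Z/p^n)=H^i(T,W_n\O)^{\varphi=1}.
\end{equation}

\begin{definition}
Let $F$ be a projective scheme over a field $\kappa$. If $\mathrm{char}(\kappa)=p$, we call $F$ {\em acyclic} if $H^*(F_{\bar\kappa})_\Q=\Q_p$. If $\mathrm{char}(\kappa)=0$, we call $F$ {\em acyclic} if $H^*(F,\O)=\kappa$.
\end{definition}

\begin{lemma}\label{vietoris}
Let $f:T\to U$ be a projective morphism of noetherian schemes, and let $Q_n$ be the cone of\/ $\Z/p^n\to Rf_*\Z/p^n$ on $U_0$. The points of\/ $U_0$ with acyclic fibre form a constructible set. At these points the cohomology of $Q_n$ is killed by a power of $p$ independent of $n$ and of the point. If all fibres over $U_0$ are acyclic, then $H^i(U)_\Q\cong H^i(T)_\Q$.
\end{lemma}

\begin{proof}
Choose a finite stratification of $U_0$ with connected strata on which all $R^if_*\F_p$ are locally constant. By d\'evissage, the cohomology sheaves of all $Q_n$ are locally constant on the strata. The stalk of $Q_n$ at $u$ is the reduction modulo $p^n$ of the perfect complex $\mathrm{cone}(\Z_p\to\RG(T_{\bar u}))$. Hence $T_u$ is acyclic if and only if the cohomology of these stalks has bounded order. All assertions follow.
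\end{proof}

\begin{lemma}[Key Lemma]\label{key}
Let $V$ be a complete discrete valuation ring with separably closed residue field $k$ of characteristic $p$, and let $(Z,D)$ be a projective strict semistable pair over $V$.
\begin{compactitem}
\item[\rm (i)] Let $\mathrm{char}(V)=p$, and let $E$ be either $Z$ or the horizontal part of $D$. There is a constant $c$ such that for all $n$ and all $\eta\in H^i(E,W_n\O)$ which vanish on the geometric generic fibre, $p^c\varphi^n(\eta)$ vanishes on the geometric special fibre.
\item[\rm (ii)] Let $\mathrm{char}(V)=0$. The map $H^i(Z)_\Q\to H^i(Z,\O)_\Q$ induced by $\Z/p^n\to\O/p^n$ is injective.
\end{compactitem}
\end{lemma}

The use of weak admissibility in the proof of (ii) follows Berthelot, Esnault and R\"ulling \cite{BER}.

\begin{proof}
After a base change to a complete extension of $V$ with the same uniformizer, we may assume that $k$ is algebraically closed. Put $W=W(k)$ and $K=\mathrm{Frac}(V)$. Semistable schemes carry the log structure of their special fibre, and crystalline cohomology is that of \cite{HK}.

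Let $T$ be a log scheme of characteristic $p$ over a divided power base killed by $p^n$. The usual formula $(a_j)\mapsto\sum_jp^j\tilde a_j^{\,p^{n-j}}$, with arbitrary lifts $\tilde a_j$, defines a ring homomorphism $\theta$ from $W_n\O_T$ to the crystalline structure sheaf. If the base is $W_n(k)$, evaluation on the thickening $W_n(T)$ gives $\epsilon:\RG_\crys(T/W_n(k))\to\RG(T,W_n\O)$. Taking Teichm\"uller lifts shows that $\epsilon\theta=\varphi^n$.

\smallskip
(i) Write $V=k[[u]]$, and let $\fS=W[[u]]$ with $\varphi(u)=u^p$. Let $E_I$ run through the intersections of one or more components of $E$, and put $M=\mathrm{holim}_I\,\RG_\crys(E_I/\fS)$. This complex is perfect, since modulo $p$ it is built from log de Rham cohomology. It commutes with base change, and $\varphi^*M\to M$ is an isomorphism after inverting $p$, by \cite[(2.23), (2.24)]{HK}.

The ring $\fS[1/p]$ is principal, and $\varphi^*$ multiplies the $W[1/p]$-dimension of a finite torsion module by $p$. Hence all $H^j(M)[1/p]$ are free. So there are a complex $M'$ of finite free modules with zero differentials, and maps between $M$ and $M'$ whose two composites are $p^c$, for some $c$. Let $\fS\to W(\bar K)$ be the lift of $V\to\bar K$ with $u\mapsto[u]$. It is injective modulo $p^n$. Therefore $p^c$ kills the kernel of
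\[
H^i(M\otimes^L\Z/p^n)\longrightarrow H^i(M\otimes^L_\fS W_n(\bar K)).
\]
By base change, $\theta(\eta)$ lies in this kernel. Now restrict to the special fibre and apply $\epsilon$. The assertion follows, because $\mathrm{holim}_I\,\RG(E_{I,k},W_n\O)=\RG(E_k,W_n\O)$ by the Mayer--Vietoris resolution.

\smallskip
(ii) Let $R$ be the $p$-completed divided power envelope of a surjection $W[u]\to V$ sending $u$ to a uniformizer, and let $J=\ker(R\to W)$. Put $M=H^i_\crys(Z/R)_\Q$ and $M_0=H^i_\crys(Z_k/W)_\Q$. The map $M\to M_0$ has a $\varphi$-equivariant section $s$ which induces $R\otimes M_0\cong M$. The composite $M_0\to M\to H^i_{dR}(Z_K)$ makes $M_0$ a weakly admissible filtered $(\varphi,N)$-module. For these facts see \cite[\S5]{HK} and \cite[Theorem 0.2, \S4.4]{Ts}.

Let $0\ne\alpha\in H^i(Z)_\Q$, with images $m\in M$ and $m_0\in M_0$. Both are fixed by $\varphi$. Applying $\epsilon$ and \eqref{ASW}, we see that $m_0\neq0$. The difference $m-s(m_0)$ is a $\varphi$-fixed element of $J\otimes M_0$. It vanishes, since $\varphi$ is topologically nilpotent on $J$ and preserves a lattice in $M_0$. The same lattice and the relation $\varphi(Nm_0)=p^{-1}Nm_0$ give $Nm_0=0$. Thus $m_0$ spans a subobject of slope zero. By weak admissibility, its image in $H^i_{dR}(Z_K)$ is not in $\mathrm{Fil}^1$. This says that $\alpha$ has nonzero image in $H^i(Z_K,\O)$.
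\end{proof}

\section{Fibres of alterations}

This section is auxiliary. For varieties over a perfect field its conclusion, Theorem~\ref{fibres}, is due to Chatzistamatiou and R\"ulling \cite{CR} in the smooth case and to Baudin \cite{Ba} in the $F$-rational case. We need other bases as well, and therefore give a proof.

We use two vanishing theorems, see \cite{HH1}, \cite[Theorem 1.5]{Bh1} and \cite[Theorems 3.1, 5.1]{Bh2}. For an integral scheme $T$, let $\O_T^+$ be the integral closure of $\O_T$ in an algebraic closure of $k(T)$.

\begin{proposition}\label{plus}
Let $(A,\m)$ be an excellent normal local ring of dimension $d$ and residue characteristic $p$. Then $H^i_\m(A^+)=0$ for $i<d$. If\/ $T\to\Spec(A)$ is an alteration with closed fibre $F$, then $\RG_\m(A^+)\cong\RG_F(T,\O_T^+)$.
\end{proposition}

\begin{lemma}\label{criterion}
Let $(R,\m)$ be an excellent regular local ring of residue characteristic $p$, let $B$ be a finite free local $R$-algebra, and let $\q$ be a minimal prime of $B$. Put $B^+=(B/\q)^+$. If $B/\m B\to B^+/\m B^+$ is injective, then $B$ is a normal domain and $B_\p$ is $+$-rational for all primes $\p\ni p$. In particular, $R$ is $+$-rational.
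\end{lemma}

\begin{proof}
Let $d=\dim R$. As $B^+=R^+$, the local cohomology of $B$ and of $B^+$ is concentrated in degree $d$. Its socle over $R$ is $B/\m B$, respectively $B^+/\m B^+$. Hence $H^d_\m(B)\to H^d_\m(B')$ is injective for every finite $B$-algebra $B'\subset B^+$. By local duality, $\mathrm{Hom}_R(B',R)\to\mathrm{Hom}_R(B,R)$ is surjective. So $B\to B'$ is a split injection of $R$-modules.

This gives $\q=0$. If $B'$ is the normalization, then $B'/B$ is a torsion summand of $B'$, so $B$ is normal. Finally, localize the splittings at $\p\cap R$ and take local cohomology. It decomposes according to the primes of $B$ over $\p\cap R$, and the limit over $B'$ gives the assertion for $B_\p$.
\end{proof}

Below, $(-)^\wedge$ denotes derived $p$-completion.

\begin{lemma}\label{support}
Let $A$ be a normal $+$-rational ring of dimension $d>0$ and residue characteristic $p$. Let $T\to\Spec(A)$ be an alteration with purely inseparable function field extension, whose fibres over the non-closed points of characteristic $p$ are acyclic. Let $F$ be the closed fibre of\/ $T^{sh}=T\otimes A^{sh}$.

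Then every $\alpha\in H^i(F)$, $i>0$, has a multiple $p^a\alpha$ which lifts to some $\beta\in H^i_F(T^{sh})$. If\/ $\mathrm{char}(A)=0$, one can choose $\beta$ so that its image in $H^i(\RG_F(T^{sh},\O)^\wedge)$ comes from $H^i((\tau_{<d}\RG_F(T^{sh},\O))^\wedge)$.
\end{lemma}

\begin{proof}
We base change $A$, $A^+$, $T$ and $\O_T^+$ to $A^{sh}$ and keep the notation. The sheaf $W_n\O$ is an $n$-fold extension of $\O$. By Proposition~\ref{plus} and induction on $n$, both $\RG_\m(W_nA)$ and $\RG_\m(W_nA^+)=\RG_F(T,W_n\O_T^+)$ are concentrated in degree $d$, and the first injects into the second. So the maps
\begin{equation}\label{Mn}
M_n:=H^d_\m(W_nA)\longrightarrow H^d_F(T,W_n\O)
\end{equation}
are injective. The maps $M_{n+1}\to M_n$ are surjective. Hence $\RG_\m(\Spec(A),W\O)=M[-d]$, where $M=\varprojlim M_n$.

\step{First step:} There is a natural isomorphism
\begin{equation}\label{fib}
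\RG_F(T)\cong\mathrm{fibre}\big(\varphi-1:\RG_F(T,W\O)\to\RG_F(T,W\O)\big)^\wedge,
\end{equation}
and likewise for $\Spec(A)$. For $T_0$ in place of $T$ this is Artin--Schreier--Witt theory. If $\mathrm{char}(A)=0$, the ghost map identifies the kernel $W(p\O)$ of $W\O_T\to W\O_{T_0}$ with $\prod_{n\ge0}p^{n+1}\O$, and $\varphi$ with the shift. Thus $\varphi-1\equiv-1$ modulo $p$ on this torsion-free sheaf, and \eqref{fib} follows. Note that projection to the first Witt component induces the natural map $\RG_F(T)\to\RG_F(T,\O)^\wedge$, since modulo $p^n$ it is a map of \'etale sheaves sending $1$ to $1$.

\step{Second step:} The map $H^j_\m(\Spec(A))\to H^j_F(T)$ is injective for $j\le d$.

If $\mathrm{char}(A)=p$, the completion in \eqref{fib} is superfluous. The source is then zero for $j<d$ and equals $M^{\varphi=1}$ for $j=d$, and we conclude by \eqref{Mn}.

If $\mathrm{char}(A)=0$, then $T$ is birational over $A$. The $j$-th cohomology of the cone of $A\to\RG(T,\O)$ is therefore supported in dimension at most $d-j-1$. So the maps \eqref{Mn} are also surjective. As $\RG_F(T,W\O)$ lies in degrees $\le d$, we obtain a $\varphi$-equivariant retraction $\RG_F(T,W\O)\to M[-d]$. By \eqref{fib} it induces a retraction $r$ of $\RG_\m(\Spec(A))\to\RG_F(T)$.

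\step{Last step:} We may assume $i\le\dim F<d$. Let $U$ be the punctured spectrum, and regard $\alpha$ as a class on $T$. By Lemma~\ref{vietoris}, some $p^a\alpha|_{T_U}$ comes from a class $\gamma\in H^i(U)$. The boundary of $\gamma$ in $H^{i+1}_\m(\Spec(A))$ dies in $H^{i+1}_F(T)$, so it is zero. Since $H^i(\Spec(A))=0$, we get $\gamma=0$, and $\beta$ exists.

If $\mathrm{char}(A)=0$, subtract from $\beta$ the pull-back of $r(\beta)$. This does not change its image in $H^i(F)$, and achieves $r(\beta)=0$. The map $\RG_F(T,W\O)\to H^d_F(T,\O)[-d]$ factors through $M[-d]$, which gives the last assertion.
\end{proof}

We will use the following {\em globalization} twice. Let $A$ be an algebraic local domain of positive dimension. Then $A$ dominates an excellent discrete valuation ring over which it is essentially of finite type. (If $A$ is essentially of finite type over a field $k$, take $k[t]_{(t)}$ for any $0\ne t\in\m$.) Adjoining lifts of a transcendence basis of the residue field extension gives an excellent discrete valuation ring $V_0$ with the same uniformizer. Now $A=\O_{P,z}$ for an integral, projective, flat $V_0$-scheme $P$ and a closed point $z$.

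Let $V$ be the completed strict henselization of $V_0$, let $z'\in P_V$ lie over $z$, and put $A'=\O_{P_V,z'}$. The map $A\to A'$ is regular, $\dim A'=\dim A$, and the residue field of $A'$ is a separable closure of that of $A$. So $A^{sh}$ maps to the henselization $A'^h$. An alteration $Z$ of $\Spec(A)$ extends to an alteration $\bar Z$ of $P$. By pull-back and excision, a cohomology class on $Z\otimes A^{sh}$ with support in the closed fibre yields a class on $\bar Z_V$ with support over $z'$. The same applies to closed subschemes of $Z$ and their closures.

\begin{theorem}\label{fibres}
Let $A$ be a normal algebraic local ring of residue characteristic $p$ such that $A_\p$ is $+$-rational for all primes $\p\ni p$. If $Z\to\Spec(A)$ is a regular Galois alteration with group $\Gamma$, then the closed fibre of $Z/\Gamma$ is acyclic.
\end{theorem}

\begin{proof}
We argue by induction on $d=\dim A$, for all $A$ at once. The case $d=0$ is clear. The closed fibre $F$ of $(Z/\Gamma)\otimes A^{sh}$ is connected, by Zariski's theorem. Let $\alpha\in H^i(F)$ with $i>0$. By induction Lemma~\ref{support} applies, so we may assume that $\alpha$ lifts to a class $\beta$ as in that lemma.

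\step{First step: $\alpha$ becomes torsion on a further alteration.} Globalize $A$. Let $\mathcal Z$ be the disjoint union of strictly semistable alterations of the components of $\bar Z_V$, and let $g:\mathcal Z\to P_V$ be the projection. Then $\beta$ yields a class $\gamma\in H^i(\mathcal Z)$ which comes from cohomology with support over $z'$, and which restricts to the pull-back of $\alpha$ on $\mathcal Z_{z'}$.

If $\mathrm{char}(A)=p$, then $\gamma$ vanishes on the generic fibre. It is torsion by Lemma~\ref{key}\,(i) and \eqref{ASW}. Let $\mathrm{char}(A)=0$. The module $H^j_{\mathcal Z_{z'}}(\mathcal Z,\O)$ is the Matlis dual of $(R^{d-j}g_*\omega_{\mathcal Z})_{z'}$. For $j<d$ it is killed by a power of $p$, by Grauert--Riemenschneider vanishing on the generic fibre. By the choice of $\beta$, the image of $\gamma$ in $H^i(\mathcal Z,\O)$ is torsion. So $\gamma$ is torsion by Lemma~\ref{key}\,(ii).

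\step{Second step: Descent.} The scheme $Z\otimes A'$ is regular. For each component $Z'$ of it, choose a regular Galois alteration $Z''\to Z'$ with group $\Gamma'$ which factors through $\mathcal Z\otimes A'$, and put $T'=Z''/\Gamma'$. By induction, the fibres of $T'\to Z'$ over non-closed points of characteristic $p$ are acyclic. By Lemma~\ref{vietoris}, only finitely many closed points $z_\nu$ have non-acyclic fibres, and there is a long exact sequence
\[
\cdots\to H^j(Z'\otimes A'^h)_\Q\to H^j(T'\otimes A'^h)_\Q\to\bigoplus\nolimits_\nu\tilde H^j(T'_{z_\nu})_\Q\to\cdots
\]
with reduced cohomology on the right. The fibres $T'_{z_\nu}$ are connected. By Lemma~\ref{support} for the rings $\O_{Z',z_\nu}$, and excision, the second map is surjective for all $j$. So the first map is injective, and so is the pull-back to $Z''\otimes A'^h$. By the first step, $\alpha$ is torsion on the geometric closed fibre of $Z$, and hence on $F$.
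\end{proof}

\section{A fixed point theorem}

We first free the Key Lemma from the semistability assumption.

\begin{proposition}\label{snc}
Let $V$ be a complete discrete valuation ring of characteristic $p$ with separably closed residue field. Let $Z$ be a reduced, projective, flat $V$-scheme, $E\subset Z$ a reduced closed subscheme, and $\Sigma$ a closed subscheme of the special fibre of $E$. Assume that near $\Sigma$ the scheme $Z$ is regular and $E$ is a strict normal crossing divisor whose strata are flat over $V$.

Let $\alpha\in H^i(\Sigma)$. Suppose that for every $n$ the image of $\alpha$ in $H^i(\Sigma,W_n\O)$ extends to a class in $H^i(E,W_n\O)$ which vanishes on the geometric generic fibre. Then $\alpha$ is torsion.
\end{proposition}

\begin{proof}
The components of $Z$ are disjoint near $\Sigma$, so we may assume that $Z$ is integral. Apply Proposition~\ref{dJ}\,(ii) to the blow-up of the ideal $I$ of $E$, and to the preimage of the union of $E$ and the special fibre. We get a semistable pair $(Z',D')$. Let $E'$ be the horizontal part of $D'$. By Lemma~\ref{key}\,(i) and \eqref{ASW}, $\alpha$ is torsion on $\Sigma'=\Sigma\times_ZE'$. It remains to show that $H^i(\Sigma)_\Q\to H^i(\Sigma')_\Q$ is injective.

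Replace $Z$ by a small open neighbourhood of $\Sigma$. Let $t$ be a uniformizer of $V$, and put
\[
N=\Spec\,\O_Z[t^{-m}I],\qquad N'=\Spec\,\O_{Z'}[t^{-m}I]
\]
for a large integer $m$. Then $N'\to N$ is an alteration. If $x_1\cdots x_r$ is a local equation of $E$, then $N$ is the hypersurface $g=x_1\cdots x_r-st^m=0$ in the affine line over $Z$. We identify $E$ with the closed subscheme $s=0$ of $N$.

Locally $I\O_{Z'}=(hv)$, where the divisor of $h$ is horizontal and that of $v$ is vertical. For large $m$, $v$ divides $t^m$, and $N'$ is the hypersurface $h=st^m/v$. So the preimage of $\Sigma$ in $N'$ is $\Sigma'$, up to nilpotents.

The local ring of $N$ at a closed point of $\Sigma$ has a faithfully flat extension $B=\bar k[[x,y,s]]/(g)$, where $x,y$ are regular parameters on $Z$. As $\partial g/\partial s=-t^m$, the ring $B[1/t]$ is regular. Flatness of the strata gives $t\notin(x_1,\dots,x_r)$. For a large power $q$ of $p$, the element
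\[
tg^{q-1}\equiv t(x_1\cdots x_r)^{q-1}\pmod s
\]
is therefore not in the ideal generated by the $q$-th powers of the variables. By Glassbrenner's criterion \cite{Gl}, these two facts imply that $B$ is strongly $F$-regular. Hence the local rings of $N$ along $\Sigma$, and their localizations, are Cohen--Macaulay splinters. In particular they are normal and $+$-rational.

Choose a regular Galois alteration $N''\to N$ with group $\Gamma$ which factors through $N'$. By Theorem~\ref{fibres}, the fibres of $N''/\Gamma$ over $\Sigma$ are acyclic. By Lemma~\ref{vietoris}, $H^i(\Sigma)_\Q$ injects into $H^i(\Sigma\times_NN'')_\Q$, and this map factors through $H^i(\Sigma')_\Q$.
\end{proof}

A {\em fixed point} of an automorphism $\sigma$ of a separated scheme is a point of the closed fixed subscheme. Thus $\sigma$ acts trivially on its residue field. A {\em $\sigma$-valuation ring} is a valuation ring with an action of $\langle\sigma\rangle$ which is trivial on the residue field. Given a subset $U$ of a noetherian scheme, a coherent ideal is {\em $U$-admissible} if its zero locus does not meet $U$.

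\begin{lemma}\label{compact}
Let $\sigma$ be an automorphism of finite order of a separated noetherian scheme $T$. Let $U\subset T$ be stable under $\sigma$ and under generization, and let $T_1\subset T$ be closed. Assume that for every $\sigma$-stable $U$-admissible ideal $\fa$ there is a fixed point on $\Bl_\fa T$ over $T_1$. Then there are a $\sigma$-valuation ring $O'$ and an equivariant morphism $\Spec(O')\to T$ which sends the generic point into $U$ and the closed point into $T_1$.
\end{lemma}

\begin{proof}
These blow-ups are cofinal among all $U$-admissible ones. Their fixed loci over $T_1$ are compact in the constructible topology, so there is a compatible system of fixed points. Let $\Lambda$ be the direct limit of their local rings. Let $\mathcal S\subset\Lambda$ be the set of elements which divide a generator of $\fa\Lambda$ for some admissible $\fa$. It is a $\sigma$-stable multiplicative set of non-zero-divisors.

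Let $s\in\mathcal S$ and $a\in\Lambda$. The ideal $(s,a)$ comes from a coherent ideal on some blow-up which contains the pull-back of an admissible ideal. It becomes invertible on a further admissible blow-up of $T$, by \cite[I, 5.1.4]{RG}. Hence $s\mid a$ or $a\mid s$. So the elements outside $\mathcal S$ are divisible by every element of $\mathcal S$. They form a prime ideal $J$, and $O'=\Lambda/J$ is a $\sigma$-valuation ring.

The image of its generic point lies in the zero locus of no admissible ideal. It therefore lies in $U$, because the closure of a point outside $U$ does not meet $U$.
\end{proof}

\begin{theorem}\label{fix}
Let $O$ be a complete discrete valuation ring with fraction field $\lambda$ and separably closed residue field $k$ of characteristic $p$. Let $\sigma$ be an automorphism of $O$ of order $p$ which is trivial on $k$, and let $F$ be an acyclic projective scheme over $\lambda^\sigma$. Then there are a $\sigma$-valuation ring $O'$ which dominates $O$ equivariantly, and a $\lambda^\sigma$-morphism $\Spec(\mathrm{Frac}(O')^\sigma)\to F$.
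\end{theorem}

\begin{proof}
Embed $F$ as a proper closed subscheme in a projective space, and let $\mathcal F\subset\Pe^n_O$ be the closure of $F_\lambda$. We apply Lemma~\ref{compact} to $\mathcal F$ with its generic and special fibre. So let $\fa$ be a $\sigma$-stable ideal on $\mathcal F$ which contains a power of the uniformizer. We have to find a fixed point on the special fibre of $\mathcal T=\Bl_\fa\mathcal F$.

Suppose there is none. If $\sigma$ acts without fixed points on a projective $k$-scheme $\Sigma$, then $q:\Sigma\to\Sigma/\sigma$ is an \'etale $\Z/p$-torsor. Hence $q_*\F_p$ is a $p$-fold extension of $\F_p$, and $q_*\O$ is a $p$-fold extension of $\O$. Consequently
\begin{equation}\label{euler}
\chi(\Sigma,\F_p)\equiv\chi(\Sigma,\O)\equiv0\pmod p.
\end{equation}

\step{1st case: $\mathrm{char}(\lambda)=0$.} By flatness, $\chi(\mathcal T_k,\O)=\chi(F,\O)=1$. This contradicts \eqref{euler}.

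\step{2nd case: $\mathrm{char}(\lambda)=p$.} Blow up $\Pe^n_O$ in the product of the ideal of $\mathcal F$ and the preimage of $\fa$, and apply Proposition~\ref{dJ}\,(i) over $O^\sigma$ with $H=\langle\sigma\rangle$. We obtain a regular $\Gamma$-scheme $Z$, which is a Galois alteration of $\Pe^n_O$ with group $\Gamma_1=\ker(\Gamma\to\langle\sigma\rangle)$. We may assume that the preimage of $\mathcal F$ and the special fibre together form a strict normal crossing divisor. Let $E$ be its horizontal part. The strata of $E$ are flat over $O$, and there is a $\sigma$-equivariant morphism $E/\Gamma_1\to\mathcal T$. So $\sigma$ has no fixed point on the special fibre $\Sigma$ of $E/\Gamma_1$.

Now $E_\lambda$ is the whole preimage of $F_\lambda$. Theorem~\ref{fibres}, for the local rings of $\Pe^n_\lambda$, shows that the fibres of $E_\lambda/\Gamma_1\to F_\lambda$ are acyclic. By Lemma~\ref{vietoris}, $E_\lambda/\Gamma_1$ is acyclic over $\lambda$. In particular $\Sigma$ is nonempty and connected.

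For $i>0$, every class in $H^i(\Sigma)=H^i(E/\Gamma_1)$ vanishes on the geometric generic fibre after multiplication by a power of $p$. Its pull-back to $E$ is torsion by Proposition~\ref{snc}, so it is torsion itself. Thus $\Sigma$ is acyclic. As $\RG(\Sigma)$ is a perfect complex, $\chi(\Sigma,\F_p)=1$. This contradicts \eqref{euler}.
\end{proof}

\section{Acyclic schemes attached to a singularity}\label{sec-acyclic}

Let $A$ be a noetherian local ring with residue field $\kappa$, and let $U\subset\Spec(A)$ be stable under generization.

\begin{definition}
We say that $U$ {\em controls} $A$ if for every $U$-admissible ideal $\fa$ there is an acyclic projective $\kappa$-scheme $F$ such that, for each $f\in F$, the closed fibre of $\Bl_\fa A$ has a $k(f)$-valued point over $\kappa$.
\end{definition}

The condition on points holds, for example, if $F$ maps to that closed fibre.

\begin{proposition}\label{mild}
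If $x$ is a mild point of a normal scheme $X\in\Sch(S)$, then the generic point controls $A=\O_{X,x}$.
\end{proposition}

\begin{proof}
We may assume $\dim A>0$. Let $\fa\neq0$ be an ideal.

\step{1st case: $A$ is rational.} Let $Z$ be a resolution with $\RG(Z,\O)=A$, and let $F$ be its reduced closed fibre. Each $f\in F$ is a regular point of $Z$, and hence the centre of a valuation with residue field $k(f)$. The centre of this valuation on $\Bl_\fa A$ gives the required point. We check that $F$ is acyclic for a suitable $Z$.

If $\mathrm{char}(\kappa)=p$, then $\RG(Z_0\otimes A^{sh},\O)=A^{sh}/p$. The Artin--Schreier sequence and proper base change give $\RG(F_{\bar\kappa},\F_p)=\F_p$, so $F$ is acyclic.

If $\mathrm{char}(\kappa)=0$, we argue as in \cite[Lemma 1.2]{Na}. After blow-ups in regular centres \cite{Hi}, which preserve $\RG(Z,\O)$, we may assume that $F$ is a strict normal crossing divisor. A coefficient field of $\hat A$ makes the infinitesimal neighbourhoods $F_n$ of $F$ projective $\kappa$-schemes. The maps $H^i(F_n,\O)\to H^i(F,\O)$ are surjective. Indeed, by the Lefschetz principle this can be checked over $\mathbb C$. There $H^i(F,\mathbb C)\to H^i(F,\O)$ is surjective by Hodge theory, and factors through $H^i(F_n,\O)$. The theorem on formal functions now gives $H^i(F,\O)=0$ for $i>0$, and $H^0(F,\O)=\kappa$.

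\step{2nd case: $\hat A=B^H$.} We may assume that $A$ is complete. Choose a power series ring $R\subset A$, over a field or a Cohen ring, such that $A$ is finite over $R$. Then $B$ is finite and free over $R$. Since $B/\m_RB$ embeds into the top local cohomology of $B$, the map $B/\m_RB\to B^+/\m_RB^+$ is injective.

By Popescu's theorem \cite{Po}, $R$ is a filtered direct limit, along local maps, of local rings $(R_j,\m_j)$ which are essentially smooth over $\F_p$ or over $\Z_p$. For large $j$, the algebra $B$ with its $H$-action descends to a finite free $R_j$-algebra $B_j$. The ring $B/\m_RB$ arises from $B_j/\m_jB_j$ by a field extension. So $B_j$ is local, and $B_j/\m_jB_j$ injects into $B^+/\m_RB^+$.

Let $\q$ be a minimal prime of $B_j$ contained in the kernel of $B_j\to B$. The map $B_j/\q\to B^+$ extends to $(B_j/\q)^+$. Hence $B_j$ satisfies the hypothesis of Lemma~\ref{criterion}, and therefore that of Theorem~\ref{fibres}. The rings $A_j=B_j^H$ are normal algebraic local rings with direct limit $A$.

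Choose $0\ne a\in\fa$. For large $j$, the element $a$ lifts to $a_j\in A_j$, and $\Bl_\fa A$ descends to a projective $A_j$-scheme $T_j$ which is an isomorphism over $A_j[1/a_j]$. Let $Z\to\Spec(A_j)$ be a regular Galois alteration with group $\Gamma$ which factors through $T_j$ and through $\Spec(B_j)$. Then $Z/\Gamma$ maps to $T_j$. Moreover, $Z\to\Spec(B_j)$ is a Galois alteration for a subgroup $\Gamma_1\subset\Gamma$. For the geometric closed fibre $Z_{\bar s}$ over $A_j$ and $i>0$, Theorem~\ref{fibres} gives
\[
H^i(Z_{\bar s})_\Q^{\Gamma}\subset H^i(Z_{\bar s})_\Q^{\Gamma_1}=0.
\]
The closed fibre of $Z/\Gamma$ is geometrically connected, as $A_j$ is normal. So it is acyclic, and we let $F$ be its base change to $\kappa$.
\end{proof}

For the rest of this section, $X$ is a variety over a perfect field $k$ of characteristic $p$, the point $x\in X$ is not an $F$-centre, and $A=\O_{X,x}$. In particular $\dim A>0$.

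\begin{lemma}\label{nofixed}
We have $H^i_\m(W_nA^{sh})^{\varphi=1}=0$ for all $i$ and $n$.
\end{lemma}

\begin{proof}
Put $H=H^i_\m(W_nA)=H^i_\m(W_nA^h)$. A nonzero fixed element $\eta$ is defined over a finite \'etale local $A^h$-algebra $A_1$. The ring $W_nA_1$ is finite \'etale over $W_nA^h$. If $(e_\nu)$ is a basis, then so is $(\varphi e_\nu)$. Write $\eta=\sum\xi_\nu e_\nu=\sum\varphi(\xi_\nu)\varphi(e_\nu)$ with $\xi_\nu\in H$. The $\xi_\nu$ and the $\varphi(\xi_\nu)$ generate the same submodule of $H$. It has finite length, and $\varphi$ is not nilpotent on it.

By local duality over $W_nA$, the module $H$ is the Matlis dual of a finite module $\Omega_n$, and $\varphi$ is dual to the trace $C$ of Frobenius. So $\Omega_n$ has a quotient of finite length on which $C$ is not nilpotent. The Verschiebung filtration of $W_nA$ is $\varphi$-stable, with graded pieces $\varphi^e_*A$ for $e<n$. Hence $\Omega_n$ has a $C$-stable filtration whose graded pieces are subquotients of the $\varphi^e_*\Omega_1$.

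We thus find $C$-stable submodules $\Omega'\subset\Omega''$ of some $\varphi^e_*\Omega_1$ whose quotient has finite length and is not nilpotent. Their images under the linear map $C^e:\varphi^e_*\Omega_1\to\Omega_1$ have the same properties. But $\Omega_1$ is a stalk of a cohomology sheaf of the dualizing complex, so $x$ would be an $F$-centre.
\end{proof}

\begin{proposition}\label{noncentre}
The punctured spectrum $U$ controls $A$.
\end{proposition}

\begin{proof}
Write $A=R/I$, where $I\neq0$ and $R$ is regular, local and essentially of finite type over $k$. Let $\fa$ be $U$-admissible. Choose a regular Galois alteration $Z\to\Spec(R)$, with group $\Gamma$, on which $I$, $\m_R$ and the preimage of $\fa$ become invertible, and such that the zero locus of $I$ is a strict normal crossing divisor. The closed fibre is a union of components of this divisor. Let $E$ be the union of the other components. No stratum of $E$ lies in the closed fibre, and $E/\Gamma$ maps to $\Bl_\fa A$. It suffices to show that the closed fibre $F$ of $E/\Gamma$ is acyclic.

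By Theorem~\ref{fibres}, the fibres of $E/\Gamma$ over $U$ are acyclic. A superscript $sh$ will denote base change to $R^{sh}$. By Lemma~\ref{nofixed} for $i=n=1$, the scheme $U^{sh}$ is connected. Its preimage in $E^{sh}/\Gamma$ is therefore connected and dense. So $F$ is geometrically connected.

Let $\alpha\in H^i(E^{sh}/\Gamma)$ with $i>0$. After multiplying by a power of $p$, we may assume by Lemma~\ref{vietoris} that over $U^{sh}$ it comes from $H^i(U^{sh})$. This group maps to zero in $H^i(U^{sh},W_n\O)=H^{i+1}_\m(W_nA^{sh})$, by Lemma~\ref{nofixed}. So for all $n$ the image of $\alpha$ in $H^i(E^{sh},W_n\O)$ lifts to a class with support in the closed fibre.

Choose $t\in\m_R$ which vanishes identically on no stratum of $E$, and globalize $R$ using $t$. Let $\bar E$ be the closure of $E$ in $\bar Z$. The classes with support give classes on $\bar E_V$ which vanish on the generic fibre. Apply Proposition~\ref{snc} to $\bar Z_V$, $\bar E_V$ and the fibre of $\bar E_V$ over $z'$. It shows that $\alpha$ is torsion on the geometric closed fibre of $E$. Hence $\alpha$ is torsion.
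\end{proof}

\section{Curve-tameness and valuation-tameness}

\begin{proposition}\label{pointwise}
Let $Y\to X$ be an \'etale covering in $\Sch(S)$ and let $x\in X$. Assume that $U\subset\Spec(\O_{X,x})$ controls $\O_{X,x}$, and that $Y\to X$ is tame at all points of\/ $U$. Then every discrete rank one $S$-valuation of $k(x)$ is tamely ramified in the fibre over $x$.
\end{proposition}

\begin{proof}
We may assume that $X$ is connected. The Galois closure is a component of a self-product of $Y$, so we may also assume that $Y\to X$ is Galois, with group $G$. Put $A=\O_{X,x}$.

Suppose the assertion fails. Then there are a point $y$ over $x$, a discrete rank one $S$-valuation of $k(y)$ of residue characteristic $p>0$, and an element $\sigma\in G$ of order $p$ in its inertia group. Let $O$ be the completed strict henselization of the valuation ring, and $\lambda$ its fraction field. Then $\sigma$ extends to an automorphism of $O$ of order $p$ which is trivial on the residue field.

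Choose a compactification $Y_1$ of $Y$ over $S$. The closure $\bar Y$ of the image of $(g)_{g\in G}:Y\to\prod_{g\in G}Y_1$ is a $G$-equivariant compactification. Let $U'\subset Y$ be the preimage of $U$, and let $\fb$ be a $\sigma$-stable $U'$-admissible ideal on $\bar Y$. We claim that $\Bl_\fb\bar Y$ has a fixed point of characteristic $p$.

Over $A$, the ideal $\prod_{g\in G}g\fb$ descends to a $U$-admissible ideal $\fa$. So there is a $\sigma$-equivariant morphism $\Bl_\fa A\times_XY\to\Bl_\fb\bar Y$. Let $F$ be an acyclic scheme associated with $\fa$. Theorem~\ref{fix}, applied to $F\otimes\lambda^\sigma$, gives a $\sigma$-valuation ring $O'$ dominating $O$, with fraction field $L$, and an $L^\sigma$-valued point of $F$. Hence the closed fibre of $\Bl_\fa A$ has an $L^\sigma$-valued point over $k(x)$. Combining it with $\Spec(L)\to\Spec(\lambda)\to Y$, we get an equivariant morphism $\Spec(L)\to\Bl_\fb\bar Y$. By properness over $S$ it extends to $\Spec(O')$. The image of the closed point proves the claim.

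By Lemma~\ref{compact}, there is an equivariant morphism to $\bar Y$ from the spectrum of a $\sigma$-valuation ring of residue characteristic $p$, whose generic point maps to some $y'\in U'$. It induces an $S$-valuation on $k(y')$ whose inertia group contains $\sigma$. This contradicts tameness at the points of $U$.
\end{proof}

The next theorem includes the two further variants of tameness defined in \cite[\S4]{KS}.

\begin{theorem}\label{main}
Let $X\in\Sch(S)$ be normal, and assume that every point $x$ with $\dim_S\overline{\{x\}}=1$ is mild. For an \'etale covering $Y\to X$ consider the following properties:

\smallskip
\begin{compactitem}
\item[\rm (i)] curve-tame,
\item[\rm (ii)] divisor-tame,
\item[\rm (iii)] discrete-valuation-tame,
\item[\rm (iv)] chain-tame,
\item[\rm (v)] weakly chain-tame,
\item[\rm (vi)] valuation-tame.
\end{compactitem}

\smallskip\noindent
Then {\rm (vi)} implies {\rm (i)--(v)}. If $S$ is the spectrum of a field, or of finite type over an excellent Dedekind scheme, then all six are equivalent.
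\end{theorem}

\begin{proof}
Assume (vi). Let $C\to X$ be a morphism from a regular curve, and let $x$ be the image of its generic point. The valuation at a boundary point of $C$ restricts to a valuation of $k(x)$. If the restriction is trivial, there is no ramification. Otherwise it is discrete of rank one and $\dim_S\overline{\{x\}}=1$. Then it is tamely ramified by Propositions~\ref{mild} and~\ref{pointwise}. This proves (i).

The implications (i)$\Rightarrow$(ii)$\Leftrightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v) hold for every normal $X$, by \cite[Remark 4.5]{KS}.

Finally, assume (v). The restriction of the covering to the regular locus of $X$ is weakly chain-tame, and so curve-tame by \cite[Theorem 4.4]{KS}. Under the additional hypothesis on $S$, curve-tame coverings of regular schemes are valuation-tame, by \cite[Theorem 4.4]{Sc} and \cite[\S8]{HT}. As (vi) depends only on the function fields, it follows.
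\end{proof}

\begin{theorem}\label{centres}
Let $k$ be a perfect field of characteristic $p$, and let $Y\to X$ be an \'etale covering in $\Sch(k)$. The following are equivalent:

\smallskip
\begin{compactitem}
\item[\rm (i)] $Y\to X$ is curve-tame.
\item[\rm (ii)] $Y\to X$ is tame at every point of $X$.
\item[\rm (iii)] $Y\to X$ is tame at each of the finitely many $F$-centres of $X$.
\end{compactitem}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is due to Schmidt \cite{Sc}, and (ii) implies (iii). Assume (iii). We show tameness at $x$ by induction on $\dim\O_{X,x}$, and may assume that $x$ is not an $F$-centre. By induction the covering is tame at all points of the punctured spectrum of $\O_{X,x}$. By Propositions~\ref{noncentre} and~\ref{pointwise}, its restriction to the regular locus of $\overline{\{x\}}$ is divisor-tame. By Theorem~\ref{main} this restriction is valuation-tame, which means that $Y\to X$ is tame at $x$.
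\end{proof}

\appendix
\section{Examples}

Both examples use the same construction. Let $T'\to T$ be an \'etale Galois covering of regular affine curves with group $G=\Z/p$. Let $B\to T$ be a smooth projective relative curve with geometrically connected fibres, on which $G$ acts freely over $T$. Let $\mathcal L$ be a $G$-linearized ample line bundle on $B$. We put
\[
Y=\Spec\Big(\bigoplus\nolimits_{n\ge0}H^0(B,\mathcal L^n)\Big)\times_TT',\qquad X=Y/G,
\]
with the diagonal action. Then $Y\to X$ is an \'etale covering of normal threefolds. The vertex of the cone gives a closed immersion $T\to X$, and the pull-back of $Y$ to $T$ is $T'$. So $Y\to X$ is not curve-tame if $T'\to T$ is wild. On the other hand, $Y$ is equivariantly birational to $\Pe_B(\O\oplus\mathcal L)\times_TT'$.

\bigskip\noindent
{\bf Example 1:} {\em In every positive characteristic there is a covering of a normal threefold with hypersurface singularities which is unramified at all valuations of the function field, but is not curve-tame.}

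\medskip
Let $k$ be algebraically closed of characteristic $p$, and let $T'\to T$ be the covering $u\mapsto u^p-u$ of the affine line. Let $(B,\mathcal L)$ be pulled back from a pair $(B_0,\mathcal L_0)$ over $k$. Then $\Pe_{B_0}(\O\oplus\mathcal L_0)\times\Pe^1$ is a proper model of $k(Y)$ on which $G$ acts freely. Hence all valuations have trivial inertia group.

We may take for $B_0$ an ordinary elliptic curve, with $G$ acting by translations, and for $\mathcal L_0$ the pull-back of a bundle of degree one on $B_0/G$. Then $X$ is \'etale locally the product of a line and the cone over an ordinary elliptic curve. So it is Gorenstein, $F$-pure and log canonical. For $p\le3$ this cone is a hypersurface.

For $p\ge3$ we may instead let $G$ act on $\Pe^2$ through a single Jordan block. There is exactly one fixed point. The preimage $B_0$ of a general hyperplane section of $\Pe^2/G$ is a smooth plane curve with free action. With $\mathcal L_0=\O(1)$, the cone is a hypersurface.

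\bigskip\noindent
{\bf Example 2:} {\em There is a valuation-tame covering of a normal threefold with hypersurface singularities, flat over $\Z$, which is not curve-tame.}

\medskip
Let $p=2$, $T=\Spec(\Z[1/42])$ and $T'=\Spec(\Z[1/42,\sqrt{-1}])$. This covering is wild at $2$. The equation $y^2+xy=x^3+x$ has discriminant $-63$, so it defines an elliptic curve $B_0$ over $\Z[1/21]$. The section $\tau=(0,0)$ has order two and does not meet the zero section $o$. Translation by $\tau$ is therefore a free action of $G$. Let $\mathcal L_0=\O(o+\tau)$, and let $(B,\mathcal L)$ be the restriction to $T$. As $\mathcal L$ has degree two, the cone is locally a hypersurface.

A valuation of $k(Y)$ of residue characteristic $2$ has a centre on $\Pe_{B_0}(\O\oplus\mathcal L_0)\otimes\Z[\sqrt{-1}]$. There $G$ acts freely, so the valuation is unramified. All other valuations are tame, because the covering has degree two.

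\end{document}
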